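\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\title{A solution of the regularity problem for mutually orthogonal diagonal semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every set of $r$ mutually orthogonal diagonal semilattices of dimension $m\geq 3$ and order $n$ comes from a group of order $n^r$ with $m+r$ subgroups of index $n$, any $r$ of which intersect trivially. As a consequence, non-regular sets exist for all $m\geq 3$, $r\geq 2$, which solves the main problem of Bailey, Cameron, Kinyon and Praeger (see \cite{BCKP}). We also show that every set has the parameters of a regular one, and we determine the maximum number of mutually orthogonal group squares of order $n$, for all $n$.
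\end{abstract}

\section{Introduction and preliminaries}

All sets and groups below are finite, $m\geq 2$, $r\geq 1$ and $n\geq 2$ are integers, and $N=m+r$. An \emph{$i$-line} of a Cartesian product is a subset obtained by varying the $i$-th coordinate and fixing the others.

Let $Q_1,\ldots,Q_N$ be partitions of a set $\Omega$ of $n^m$ \emph{points}, and call the parts of $Q_i$ the \emph{$i$-lines} of $\Omega$. Suppose that for every set $I$ of $m$ indices there is a bijection from $\Omega$ to a product of sets of size $n$, indexed by $I$, which maps $i$-lines to $i$-lines for all $i\in I$. Then the partitions form a set of $r$ \emph{mutually orthogonal diagonal semilattices (MODS)} of \emph{dimension} $m$ and \emph{order} $n$. This notion is due to Bailey, Cameron, Kinyon and Praeger \cite{BCKP}. For $m=2$ it is that of $r$ mutually orthogonal Latin squares, so that $r\leq n-1$, with equality for affine planes. It also generalises arcs: an arc of $N$ points in $\PG(m-1,q)$ gives $N$ parallel classes of lines of $\F_q^m$, and these form a set of MODS.

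A group $G$ acts on $G^{m+1}$ by left multiplication in all coordinates. The set of orbits, with the images of the $i$-lines, is an example with $r=1$, called the \emph{diagonal semilattice} $\mathcal{D}(G,m)$. For $m=2$ this is the Cayley table of $G$, the orbit of $(x,y,z)$ having row $x^{-1}y$, column $y^{-1}z$ and letter $x^{-1}z$. If $m\geq 3$, then any $m+1$ partitions in a set of MODS form a diagonal semilattice (Result \ref{bcps}). For $m=2$ this is a restriction, and the sets which satisfy it are called sets of \emph{mutually orthogonal group squares (MOGS)}. By an \emph{$(m,r)$-system} we mean a set of $r$ MODS of dimension $m$ if $m\geq 3$, and a set of $r$ MOGS if $m=2$. So a system has $\binom{N}{m+1}$ \emph{groups}, one for every set of $m+1$ indices. The largest $r$ for which there is an $(m,r)$-system of order $n$ is denoted by $t(m,n)$ if $m\geq 3$, and by $t_g(2,n)$ if $m=2$.

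For $m\geq 3$, the first $m+1$ partitions identify $\Omega$ with a group $G^m$. The system is \emph{regular} if all its partitions are right coset partitions of subgroups of $G^m$. All examples with $m\geq 3$ in \cite{BCKP} are regular, and the following is singled out there as the main problem \cite[Problem 3]{BCKP}.
\begin{itemize}
\item[(RP)] \emph{Is there a non-regular set of MODS with $m\geq 3$ and $r\geq 2$?}
\end{itemize}
The same paper leaves open whether the groups of a system with $m\geq 3$ must all be isomorphic, and asks whether those of a set of $r$ MOGS can be pairwise non-isomorphic \cite[Problem 1]{BCKP}.

We answer these questions by describing all systems. An \emph{$(m,r)$-arc of order $n$} in a group $\Gamma$ of order $n^r$ is a family $K_1,\ldots,K_N$ of subgroups of index $n$, any $r$ of which intersect trivially. We write $\Omega(\Gamma)$ for the set of orbits of $\Gamma$ on $\Gamma/K_1\times\cdots\times\Gamma/K_N$, with the images of the $i$-lines as its $i$-lines.

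\begin{theorem}\label{main1}
The $(m,r)$-systems of order $n$ are, up to isomorphism, exactly the structures $\Omega(\Gamma)$ defined by $(m,r)$-arcs of order $n$. The system determines $\Gamma$ up to isomorphism and each $K_i$ up to conjugacy. If $m\geq 3$ and $r\geq 2$, then the system is regular if and only if $\Gamma$ is abelian.
\end{theorem}

\begin{theorem}\label{main2}
For all $m\geq 2$ and $r\geq 2$ there is an $(m,r)$-system whose groups are non-abelian and pairwise non-isomorphic. In particular, non-regular sets of MODS exist for all $m\geq 3$ and $r\geq 2$.
\end{theorem}

On the other hand, non-regular sets never have new parameters. For $q=p^h$, $p$ prime, let $M(m,q)$ be the largest number of $h$-dimensional subspaces of $\F_p^{mh}$, any $m$ of which span the whole space. This is the maximum size of a \emph{pseudo-arc} of $(h-1)$-spaces in $\PG(mh-1,p)$.

\begin{theorem}\label{main3}
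Let $n=q_1\cdots q_s$, where the $q_i$ are powers of distinct primes. Then
$$t_g(2,n)=\min_i q_i-1,\qquad\mbox{and}\qquad t(m,n)=\min_i M(m,q_i)-m\quad\mbox{for } m\geq 3.$$
For every set of MODS with $m\geq 3$ there is a regular set with the same $m$, $r$ and $n$.
\end{theorem}

The proof of Theorem \ref{main1} resembles in outline the gluing method used by Lavrauw, Storme and Van de Voorde \cite{LSV} for blocking sets. They take sections through one point which are known to be linear, and lift them to subspaces through a common point of a larger space. The lifts agree where they overlap, because a point of a regulus lies on only one transversal, and so their span can be built up step by step. Here the sections are given by three partitions, the lifts are Cartesian products, and the agreement comes from the unique completion of a parallelogram.

Coverings by products also occur in the theory of rectagraphs \cite[Section 4.3]{BCN} and of distance-regular graphs of Hamming type \cite{Nomura}. For $r=2$, our arcs are the partial congruence partitions which define translation nets \cite{Sprague}, and the Sylow argument of Lemma \ref{sylow} is known in that case (see \cite{Frohardt,Jungnickel}). In general, arcs correspond to the topolinear MDS codes, in the terminology of \cite{KP}. The use of the centre of a $p$-group to find translations, as in Section \ref{long}, goes back to Gleason \cite{Gleason}.

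\subsection{Known results}

We collect the results that are needed later. The case $r=1$ was settled by Bailey, Cameron, Praeger and Schneider. Our proof of Theorem \ref{main1} contains a new proof of their theorem for finite sets.

\begin{result}\label{bcps}\cite{BCPS}
A set of MODS with $m\geq 3$ and $r=1$ is isomorphic to $\mathcal{D}(G,m)$, for a group $G$ which is unique up to isomorphism.
\end{result}

The group of a Cayley table is unique as well, by a theorem of Albert (see \cite[Section 2]{BCKP}). For $r\geq 2$, the strongest earlier results that we know of are the following, together with an example in \cite{BCKP} of two MOGS of order $8$ whose four groups are of three isomorphism types.

\begin{result}\label{bckp}\cite[Propositions 1 and 2]{BCKP}
(1) If $q$ is a prime power, then $t_g(2,q)=q-1$. If $n\equiv 2\pmod 4$, then $t_g(2,n)=1$.

(2) The groups of a regular set of MODS with $m\geq 3$ and $r\geq 2$ are abelian and isomorphic to each other.
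\end{result}

The proof of Theorem \ref{main3} uses a theorem of Frohardt and the Griesmer bound.

\begin{result}\label{frohardt}\cite{Frohardt}
Let $n=2^h\geq 16$. A group of order $n^2$ which has $n/2$ subgroups of order $n$, pairwise intersecting trivially, is elementary abelian.
\end{result}

\begin{result}\label{griesmer}\cite{Griesmer,SS}
A linear code over $\F_p$ of dimension at least $k$ and minimum distance at least $d$ has length at least $\sum_{i=0}^{k-1}\lceil d/p^i\rceil$.
\end{result}

Field reduction of a frame or of a normal rational curve shows that $M(m,q)\geq\max(m+1,q+1)$. Finding $M(m,q)$ in general is the length problem for additive MDS codes, which we do not address. The following values are due to Thas and to Ball.

\begin{result}\label{values}\cite{Thas,Ball}
$M(3,q)$ is $q+2$ for $q$ even and $q+1$ for $q$ odd. If $p$ is prime, then $M(m,p)=\max(m+1,p+1)$.
\end{result}

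\subsection{The system defined by an arc}

Given an arc, we put $E_i=\Gamma/K_i$, and $\Gamma_S=\bigcap_{i\notin S}K_i$ for a set $S$ of indices.

\begin{lemma}\label{arc}
Let $K_1,\ldots,K_N$ be an $(m,r)$-arc of order $n$ in $\Gamma$.

(1) The group $\Gamma$ is sharply transitive on the product of any $r$ of the sets $E_i$. Hence any $k\leq r$ of the $K_i$ intersect in a group of order $n^{r-k}$, and a non-identity element of $\Gamma$ has fixed points in at most $r-1$ of the sets $E_i$.

(2) $\Omega(\Gamma)$ is an $(m,r)$-system of order $n$, and the group belonging to a set $S$ of $m+1$ indices is $\Gamma_S$.
\end{lemma}
\begin{proof}
(1) The product has $|\Gamma|$ elements, and the tuple of trivial cosets has trivial stabiliser.

(2) Since $\Gamma$ permutes the $i$-lines of $\prod E_j$, their images partition $\Omega(\Gamma)$. Let $|I|=m$. By (1), every orbit contains exactly one tuple whose coordinates outside $I$ are trivial cosets. This gives the required bijection with $\prod_{i\in I}E_i$. In the same way, $\Omega(\Gamma)$ is identified with the set of orbits of $\Gamma_S$ on $\prod_{i\in S}E_i$. By (1), $\Gamma_S$ is sharply transitive on $E_i$ for each $i\in S$, so the partitions indexed by $S$ form $\mathcal{D}(\Gamma_S,m)$.
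\end{proof}

\section{The proof of Theorem \ref{main1}}

In this section, $\Omega$ is an $(m,r)$-system of order $n$. The following property is clear in Cartesian coordinates.
\begin{itemize}
\item[(P)] Let $i\neq j$. An $i$-line and a $j$-line share at most one point. If $y$ is on the $i$-line through $x$, and $z$ is on the $j$-line through $x$, then the $j$-line through $y$ meets the $i$-line through $z$.
\end{itemize}
Let $I\subseteq\{1,\ldots,N\}$. We call a map $\prod_{i\in I}B_i\to\Omega$ \emph{straight} if it sends every $i$-line into an $i$-line, for all $i\in I$.

\begin{lemma}\label{glue}
Let $b$ be a point of $B=\prod_{i\in I}B_i$ and let $x\in\Omega$. For each $i\in I$, let $f_i$ be a map from the $i$-line through $b$ to the $i$-line through $x$, with $f_i(b)=x$.

(1) There is exactly one straight map $\varphi:B\to\Omega$ which extends all $f_i$.

(2) If all $f_i$ are bijective, then $\varphi$ maps every $i$-line bijectively onto an $i$-line.
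\end{lemma}
\begin{proof}
(1) The \emph{support} of $u\in B$ is the set of indices $i$ with $u_i\neq b_i$. Let $u^i$ be obtained from $u$ by replacing $u_i$ with $b_i$, and write $u^{ij}=(u^i)^j$, and so on. If $i\neq j$ are in the support of $u$, then $\varphi(u)$ has to lie on the $i$-line through $\varphi(u^i)$ and on the $j$-line through $\varphi(u^j)$. So uniqueness follows from (P), by induction on the size of the support.

For existence, suppose first that $|I|\leq 3$. There is a Cartesian product $E'$ with a surjection $E'\to\Omega$ which maps $i$-lines bijectively onto $i$-lines for all $i\in I$. Indeed, if $|I|\leq m$, this is part of the definition of MODS. If $m=2$ and $|I|=3$, we take $G^3\to\mathcal{D}(G,2)$. Choose a preimage of $x$, and lift each $f_i$ to the $i$-line through that preimage. The product of the lifts, followed by $E'\to\Omega$, is the required map.

Now let $I$ be arbitrary. We define $\varphi(u)$ by induction on the size of the support, in such a way that, for every $i$ in the support, $\varphi(u)$ lies on the $i$-line $L_i$ through $\varphi(u^i)$. For supports of size at most one we use the maps $f_i$. Otherwise we have to show that the lines $L_i$ are concurrent.

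Any two of them, $L_i$ and $L_j$, meet in exactly one point, by (P) applied at $\varphi(u^{ij})$. Let $k$ be a third index in the support, and consider the $2\times2\times2$ box with opposite corners $u^{ijk}$ and $u$. By the case $|I|=3$, there is a straight map $\psi$ on this box which agrees with $\varphi$ on the three edges through $u^{ijk}$. By induction, $\varphi$ is straight on the three faces through $u^{ijk}$, so it agrees with $\psi$ on these faces by uniqueness. Hence $\psi(u)$ lies on $L_i$, $L_j$ and $L_k$. So all the lines pass through the point $L_i\cap L_j$, which we take as $\varphi(u)$.

The tuples $u$ on one $i$-line all have the same $u^i$, and therefore $\varphi$ is straight.

(2) Consider two $i$-lines of $B$ which differ only in the $j$-th coordinate. If two points of the first have the same image, then the images of the corresponding points of the second lie on a common $i$-line and on a common $j$-line, so they coincide. Hence injectivity passes from the $i$-line through $b$ to all $i$-lines. All these lines have $n$ points, and the statement follows.
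\end{proof}

Fix a point $o\in\Omega$, let $E_i$ be the $i$-line through $o$, and put $E=E_1\times\cdots\times E_N$. Let $\varphi:E\to\Omega$ be the straight map given by Lemma \ref{glue} for $b=(o,\ldots,o)$ and the identity maps of the $E_i$. Define
$$\Gamma=\{\gamma\in\mathrm{Sym}(E_1)\times\cdots\times\mathrm{Sym}(E_N)\ :\ \varphi\gamma=\varphi\}.$$

\begin{lemma}\label{deck}
The map $\varphi$ is surjective, and its fibres are the orbits of $\Gamma$. The group $\Gamma$ is sharply transitive on the product of any $r$ of the sets $E_i$.
\end{lemma}
\begin{proof}
Let $F\subset E$ be obtained by fixing $r$ coordinates. By Lemma \ref{glue}(2), $\varphi(F)$ is a union of $i$-lines for each of the other $m$ indices $i$, so $\varphi(F)=\Omega$. Since $|F|=n^m$, the map $\varphi$ is bijective on $F$.

Suppose that $\varphi(u)=\varphi(u')$. The $i$-lines through $u$ and $u'$ are mapped bijectively onto the same line of $\Omega$. So there is exactly one $\gamma\in\prod\mathrm{Sym}(E_i)$ such that $\gamma u=u'$ and such that $\varphi\gamma$ agrees with $\varphi$ on all lines through $u$. Both maps are straight, so $\varphi\gamma=\varphi$ by Lemma \ref{glue}(1). Hence $\Gamma$ is sharply transitive on every fibre, and $|\Gamma|=n^N/n^m=n^r$.

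If $\gamma\in\Gamma$ has fixed points in $r$ of the sets $E_i$, then it preserves a set $F$ as above. Since $\varphi$ is injective on $F$, it fixes $F$ pointwise, and so $\gamma=1$. Together with $|\Gamma|=n^r$, this proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Every arc gives a system, by Lemma \ref{arc}. Conversely, let $K_i$ be the stabiliser of $o\in E_i$ in the group $\Gamma$ defined above. Lemmas \ref{glue} and \ref{deck} show that the $K_i$ form an arc and that $\varphi$ induces an isomorphism $\Omega(\Gamma)\to\Omega$.

Suppose that $\Omega=\Omega(\Gamma')$ for an arc $K_1',\ldots,K_N'$. The projection $\prod\Gamma'/K_i'\to\Omega$ is straight. The lines through a preimage of $o$ identify $\Gamma'/K_i'$ with $E_i$, and then the projection equals $\varphi$ by Lemma \ref{glue}(1). So $\Gamma'\leq\Gamma$, and equality holds since the orders agree. The groups $K_i$ and $K_i'$ are point stabilisers on $E_i$, hence conjugate.

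Finally, let $m\geq 3$ and $r\geq 2$. If $\Gamma$ is abelian, then $\Omega(\Gamma)$ is a quotient of the abelian group $\prod\Gamma/K_i$, and $Q_i$ is the coset partition of the image $G_i$ of $\Gamma/K_i$. Here $\Omega=G_1\times\cdots\times G_m$, and $G_{m+1}$ projects isomorphically onto each factor, so the system is regular. Conversely, if the system is regular, then by Result \ref{bckp}(2) $\Omega$ is an abelian group and $Q_i$ is the coset partition of a subgroup $G_i$. The sum map $\prod G_i\to\Omega$ is straight, so it equals $\varphi$ for $o=0$. Hence $\Gamma$ consists of the translations by the elements of its kernel, and is abelian.
\end{proof}

\section{The proof of Theorem \ref{main2}}

We obtain arcs in non-abelian groups by twisting the addition of a module.

\begin{lemma}\label{twist}
Let $R$ be a commutative ring of order $n$, and let $V$ be an $R$-module with linear forms $\lambda_1,\ldots,\lambda_N$, any $r$ of which define an isomorphism $V\to R^r$. Let $\theta:(V,+)\to R^\times$ be a homomorphism with $\theta(\theta(f)g)=\theta(g)$ for all $f,g\in V$. Then
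$$f\circ g=f+\theta(f)g$$
defines a group $\Gamma=(V,\circ)$, in which the kernels of the $\lambda_i$ form an $(m,r)$-arc of order $n$.
\end{lemma}
\begin{proof}
Since $\theta(f\circ g)=\theta(f)\theta(g)$, both $(f\circ g)\circ h$ and $f\circ(g\circ h)$ equal $f+\theta(f)g+\theta(f)\theta(g)h$. The identity is $0$, and the inverse of $f$ is $-\theta(f)^{-1}f$. Every submodule of $V$ is a subgroup of $\Gamma$. The kernels have $n^{r-1}$ elements each, and any $r$ of them intersect in $\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose a prime $\ell\geq N$, distinct primes $p_1,\ldots,p_N\equiv 1\pmod{\ell}$, and elements $\omega_j\in\F_{p_j}^\times$ of order $\ell$. Let
$$R=\F_\ell\times\F_{p_1}\times\cdots\times\F_{p_N},$$
let $V$ be the module of polynomials over $R$ of degree less than $r$, and put $\lambda_i(f)=f(i)$. The differences of distinct elements of $\{1,\ldots,N\}$ are units of $R$, so any $r$ of these forms define an isomorphism. Write $\bar f\in\F_\ell[X]$ for the first component of $f$, and put
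$$\theta(f)=\big(1,\omega_1^{\bar f(1)},\ldots,\omega_N^{\bar f(N)}\big).$$
Multiplication by $\theta(f)$ does not change first components, so Lemma \ref{twist} applies, and $\Omega(\Gamma)$ is an $(m,r)$-system.

Let $|S|=m+1$ and $f_S=\prod_{i\notin S}(X-i)$. By Lemma \ref{arc}, the group belonging to $S$ is $\Gamma_S=(Rf_S,\circ)$. The kernel $A$ of the homomorphism $f\mapsto\bar f$ on $\Gamma_S$ is isomorphic to the additive group $\F_{p_1}\times\cdots\times\F_{p_N}$, and $\Gamma_S/A$ is cyclic of order $\ell$, generated by the image of $f_S$. Conjugation by $f_S$ multiplies the factor $\F_{p_j}$ of $A$ by $\omega_j^{\bar f_S(j)}$, which differs from $1$ exactly when $j\in S$. So the commutator subgroup of $\Gamma_S$ has order $\prod_{j\in S}p_j$. This number is larger than $1$ and determines $S$. For $m\geq 3$, the system is non-regular by Theorem \ref{main1}.
\end{proof}

There are examples of prime power order too. For $m=3$ and $r=2$, the next statement gives one of order $16$.

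\begin{corollary}\label{square}
If $m\geq 3$, $r\geq 2$, and $q\geq m+r-1$ is a prime power, then there is a non-regular set of $r$ MODS of dimension $m$ and order $q^2$.
\end{corollary}
\begin{proof}
Let $R=\F_q[\varepsilon]$ with $\varepsilon^2=0$, and let $V$ consist of the polynomials over $R$ of degree less than $r$. Choose the $\lambda_i$ among the evaluations at the elements of $\F_q$ and the coefficient of $X^{r-1}$. Lemma \ref{twist} applies with $\theta(f)=1+\varepsilon f(0)$, and $1\circ X\neq X\circ 1$. Now use Theorem \ref{main1}.
\end{proof}

\section{Reduction to prime powers and the case $m=2$}

\begin{lemma}\label{sylow}
Let $n=q_1\cdots q_s$, where the $q_i$ are powers of distinct primes. There is an $(m,r)$-system of order $n$ if and only if there is one of order $q_i$ for every $i$.
\end{lemma}
\begin{proof}
A direct product of $(m,r)$-systems is an $(m,r)$-system, which proves one implication. Conversely, a system of order $n$ gives an arc in a group $\Gamma$, by Theorem \ref{main1}. Let $q=p^h$ be one of the $q_i$, and let $P$ be a Sylow $p$-subgroup of $\Gamma$, so that $|P|=q^r$.

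A stabiliser in $P$ of a point of $E_j$ is a $p$-subgroup of a group of order $n^{r-1}$. So the lengths of the orbits of $P$ on $E_j$ are powers of $p$ which are at least $q$. Since $pq$ does not divide $n$, one of them equals $q$. Let $P_j$ be the stabiliser of a point in such an orbit. By Lemma \ref{arc}(1), $P_1,\ldots,P_N$ is an $(m,r)$-arc of order $q$ in $P$.
\end{proof}

It follows that MacNeish's lower bound for orthogonal Latin squares is exact for group squares.

\begin{corollary}\label{mogs}
$t_g(2,n)=\min_i q_i-1$.
\end{corollary}
\begin{proof}
Combine Lemma \ref{sylow} with Result \ref{bckp}(1).
\end{proof}

\section{The proof of Theorem \ref{main3}}\label{long}

The main step is to show that an arc of prime power order with $r\geq 2$, which is longer than a normal rational curve, lies in an abelian group. Some bound on the length is needed here, by Corollary \ref{square}. We derive a contradiction from the following assumption.
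\begin{itemize}
\item[(A)] $K_1,\ldots,K_N$ is an $(m,r)$-arc of order $n=p^h$, $p$ prime, in a non-abelian group $\Gamma$, with $r\geq 2$ and $m+r\geq n+2$.
\end{itemize}
The lemmas below leave two cases, which are treated separately.

\begin{lemma}\label{range}
We have $3\leq m\leq n/2$ and $n/2+2\leq r\leq n-1$. Moreover, $h\geq 2$ and $n\geq 8$.
\end{lemma}
\begin{proof}
Any $r+2$ of the $K_i$ form a $(2,r)$-arc, which gives $r$ orthogonal Latin squares. So $r\leq n-1$ and $m\geq 3$.

For $i\leq r$, let $A_i$ be the intersection of the $K_j$ with $j\leq r$, $j\neq i$. Comparing orders shows, by induction on $k$, that $A_1\cdots A_k=K_{k+1}\cap\cdots\cap K_r$. So the $A_i$ generate $\Gamma$. Any two of them lie in an intersection of $r-2$ of the $K_j$, and therefore some such intersection $\Delta$ is non-abelian. Since $|\Delta|=n^2$, we have $h\geq 2$.

The other $m+2$ groups $K_j$ meet $\Delta$ in subgroups of order $n$, which we call components. By Lemma \ref{arc}(1), conjugates in $\Delta$ of distinct components intersect trivially. If three components were normal in $\Delta$, each would centralise the product of the other two, which is $\Delta$, and $\Delta$ would be abelian. So at least $m$ components are not normal. Each of these has at least $p$ conjugates, any two of which share at most $n/p$ elements.

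If $p$ is odd, three conjugates cover at least $3(n-1)-3(n/3-1)=2n$ non-identity elements, so $m<n/2$. If $p=2$, two conjugates cover at least $3n/2-1$ non-identity elements, so
$$m(3n/2-1)+2(n-1)\leq n^2-1.$$
This gives $m\leq n/2$ for $n\leq 8$, and Result \ref{frohardt} gives it for $n\geq 16$. The remaining inequalities follow.
\end{proof}

Let $H_i$ be the transitive $p$-group induced by $\Gamma$ on $E_i$, let $C_i$ be its centre, and put $c_i=|C_i|$. The group $C_i$ acts freely, so $p\leq c_i\leq n$. We order the indices so that $c_1\geq\cdots\geq c_N$, and put $c=c_{r+3}$. If $c=n$, then $H_i=C_i$ for all $i\leq r$, and $\Gamma$ is abelian. Hence $c<n$.

For a set $J$ of more than $r$ indices, let $\Omega_J$ be the set of orbits of $\Gamma$ on $E_J=\prod_{i\in J}E_i$. If $|J|\geq r+2$, this is a system of dimension $|J|-r$, whose set of $i$-lines is $\Omega_{J\setminus\{i\}}$. The group $C_J=\prod_{i\in J}C_i$ commutes with $\Gamma$ on $E_J$. So it induces an abelian $p$-group $T_J$ of permutations of $\Omega_J$, which maps $i$-lines to $i$-lines.

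\begin{lemma}\label{transl}
(1) The kernel of $C_J\to T_J$ is $C_J\cap\Gamma=Z(\Gamma)$. In particular, $|T_J|=|Z(\Gamma)|^{-1}\prod_{i\in J}c_i$, and a non-identity element of the kernel has more than $|J|-r$ non-trivial coordinates.

(2) If $|J|\in\{r+2,r+3\}$, then $T_J$ acts freely on $\Omega_J$.

(3) Let $|J|=r+d$, $d\geq 2$. If $T_J$ has $y$ orbits on points and $y_i$ orbits on $i$-lines, then
$$\sum_{i\in J}(y_i-1)\leq(d-1)(y-1).$$
\end{lemma}
\begin{proof}
(1) Since $\Gamma$ is faithful on $E_J$, we have $C_J\cap\Gamma=Z(\Gamma)$, and this group lies in the kernel. Let $z$ be in the kernel and let $u\in E_J$. Choose $\gamma\in\Gamma$ with $\gamma u=zu$. Then $\gamma^{-1}z$ preserves every line through $u$ and every orbit of $\Gamma$. By Lemma \ref{arc}(1), a line meets an orbit in at most one point. So $\gamma^{-1}z$ fixes the lines through $u$ pointwise, and $z=\gamma$. The last statement also follows from Lemma \ref{arc}(1).

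(2) Let $|J|=r+2$, and suppose that $g\in T_J\setminus\{1\}$ fixes a point. For every $i$, the $p$-element $g$ fixes one of the $n$ $i$-lines, and hence at least two. Let $L$ be a line which is not fixed. It contains no fixed point, so it meets the fixed lines of the other $r+1$ partitions in distinct points. Hence $2(r+1)\leq n$, contradicting Lemma \ref{range}. If $|J|=r+3$ and $g$ fixes a point, then $g$ fixes a point of every $\Omega_{J\setminus\{i\}}$. So it fixes all lines of $\Omega_J$, and $g=1$.

(3) Let $W$ be the space of real $T_J$-invariant functions on $\Omega_J$ with sum zero. It has dimension $y-1$, and averaging over the $i$-lines is a projection of $W$ of rank $y_i-1$. Cartesian coordinates show that these projections commute and that the product of any $d$ of them is zero. In a common basis of eigenvectors, each vector is therefore fixed by at most $d-1$ of them. Now add the ranks.
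\end{proof}

For $2\leq k\leq m$, put $J_k=\{1,\ldots,r+k\}$ and $T_k=T_{J_k}$. If $|J|=r+2$, then by Lemma \ref{transl}(1) the groups $C_i$ embed in $T_J$ and pairwise intersect trivially. So
\begin{equation}\label{pack}
|T_J|\geq 1+\sum_{i\in J}(c_i-1)>n/2.
\end{equation}
Since $|T_2|$ is a power of $p$, we can write $|T_2|=an$, with $a=p^e$, $e\geq 0$.

\begin{lemma}\label{four}
The pair $(a,c)$ is one of $(1,2)$, $(2,2)$, $(3,3)$, $(4,2)$. If $a=3$, then $r\leq 2n/3-1$, and if $a=4$, then $r\leq 3n/4-3$.
\end{lemma}
\begin{proof}
If $a=1$, then (\ref{pack}) gives $(r+2)(c-1)<n$, so $c=2$.

Let $a>1$. By Lemma \ref{transl}(2), $T_2$ has $b=n/a$ orbits on points. Call $i\in J_2$ \emph{small} if $T_2$ is transitive on the $i$-lines, and \emph{large} otherwise. By Lemma \ref{transl}(3), at most $b-1$ indices are large, so small indices exist. If $i$ is small, then $T_{J_2\setminus\{i\}}$ is a transitive abelian group on $n$ points. It has order $n$, and so $c_i=a$ by Lemma \ref{transl}(1). In particular $c\leq a$. Put $v=n/c$, so that $v\geq b$ and $v>1$.

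The group $T_3$ has order $anc$. By Lemma \ref{transl}(1) and (2), it has $bv$ orbits on points and $y_i=bc_i/c$ orbits on $i$-lines. So $y_i=v$ if $i$ is small, and $y_i\geq b$ for the other indices in $J_3$, of which there are at most $b$. Lemma \ref{transl}(3) yields
$$(r+3)(v-1)-b(v-b)\leq 2(bv-1),$$
that is,
$$r+3\leq 3b-\frac{(b-1)(b-2)}{v-1}.$$
Hence $r+3\leq 3n/a$. If $c=a$, then $v=b$ and $r+3\leq 2n/a+2$. Since $r+3\geq n/2+5$, we find $a\leq 5$, and $a\leq 3$ if $c=a$. As $a$ and $c$ are powers of $p$ with $1<c\leq a$, the statement follows.
\end{proof}

In all four cases $c=p$. So $c_i=p$ for $i\geq r+3$, and $|T_k|=anp^{k-2}$.

\begin{lemma}\label{code}
$\lceil (m+1)/p\rceil+\lceil (m+1)/p^2\rceil\leq h+e$.
\end{lemma}
\begin{proof}
Choose a subgroup of order $p$ in each $C_i$, and identify their product with $\F_p^N$. By Lemma \ref{transl}(1), the kernel of $\F_p^N\to T_m$ is a linear code of minimum distance at least $m+1$. Since $|T_m|=p^{h+e+m-2}$, its dimension is at least $k=r+2-h-e$. Here $k\geq n/2+2-h\geq 3$, because $e\leq 2$ and $n\geq 8$. Result \ref{griesmer} gives
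$$m+r\geq(m+1)+\lceil (m+1)/p\rceil+\lceil (m+1)/p^2\rceil+(k-3),$$
which is the required inequality.
\end{proof}

\subsection{Case 1: $a\geq 3$}

\begin{lemma}\label{case1}
Under assumption (A), $a\geq 3$ is impossible.
\end{lemma}
\begin{proof}
If $a=3$, then $p=3$, $e=1$, and $m+1\geq n/3+4$ by Lemma \ref{four}. Lemma \ref{code} gives $n/9+3\leq h+1$, that is, $3^{h-2}\leq h-2$, which is false.

If $a=4$, then $p=2$, $e=2$, and $m+1\geq n/4+6$. Lemma \ref{code} gives $\frac34(n/4+6)\leq h+2$, that is, $3n/16+5/2\leq h$. This is false for $n=2^h\geq 8$.
\end{proof}

\subsection{Case 2: $a\leq 2$}

\begin{lemma}\label{case2}
Under assumption (A), $a\leq 2$ is impossible.
\end{lemma}
\begin{proof}
Here $p=c=2$ and $e\leq 1$. Suppose first that $m\geq 4$. Lemma \ref{code} gives $\lceil(m+1)/2\rceil+2\leq h+1$. So $h\geq 4$ and $m\leq 2h-3$, whence $r+4\geq n+9-2h$. Choose an involution $z_i\in C_i$ for each $i\in J_4$. By Lemma \ref{transl}(1), the products $z_iz_j$, $i<j$, have distinct images in $T_4$, so
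$$\binom{r+4}{2}\leq|T_4|\leq 8n.$$
For $n=16$, the left-hand side is at least $\binom{17}{2}=136>128$. For $n\geq 32$ we have $r+4\geq 7n/8\geq 28$, so it is at least $\frac{7n}{8}\cdot\frac{27}{2}>8n$. Both are contradictions.

Now let $m=3$, so that $r=n-1$ and $\Omega_{J_2}$ is an affine plane. For $J=\{2,\ldots,r+3\}$, Lemma \ref{transl}(1) and (\ref{pack}) give $2an/c_1=|T_J|\geq n+2$. Hence $a=2$, and all $c_i$ equal $2$.

A non-identity element $g$ of $T_2$ preserves every parallel class and has no fixed point. The lines joining $x$ and $g(x)$ are fixed by $g$, so they are pairwise parallel. Thus $g$ fixes all $i$-lines, for some $i$. By Lemma \ref{transl}(1), the kernel of $T_2$ on the $i$-lines has order $c_i=2$. So $2n-1\leq n+1$, contradicting $n\geq 8$.
\end{proof}

\begin{theorem}\label{abelian}
If $n$ is a prime power, $r\geq 2$ and $m+r\geq n+2$, then a group with an $(m,r)$-arc of order $n$ is abelian.
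\end{theorem}
\begin{proof}
Lemmas \ref{case1} and \ref{case2} show that (A) cannot hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The case $m=2$ is Corollary \ref{mogs}. Let $m\geq 3$, and suppose that there is an $(m,r)$-system of order $n$. Let $q=p^h$ be one of the $q_i$. We claim that $N\leq M(m,q)$. This is clear if $r=1$ or $N\leq q+1$.

Otherwise, Lemma \ref{sylow} gives a system of order $q$, and its group $\Gamma$ is abelian by Theorem \ref{abelian}. As in the proof of Theorem \ref{main1}, its point set is an abelian group $\Omega$ with subgroups $G_1,\ldots,G_N$ of order $q$, and $\Omega$ is the direct sum of any $m$ of them. The functor
$$A\longmapsto\bigoplus_{k\geq 0}p^kA/p^{k+1}A$$
takes abelian $p$-groups to $\F_p$-vector spaces, and it preserves orders and direct sums. Applying it to the inclusions $G_j\to\Omega$ proves the claim.

Conversely, suppose that $N\leq M(m,q_i)$ for all $i$. Take a pseudo-arc of $N$ subspaces for each $q_i$, and form their direct product. This is an abelian group with $N$ subgroups of order $n$, and it is the direct sum of any $m$ of them. Their coset partitions form a regular set of $r$ MODS of dimension $m$ and order $n$.
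\end{proof}

\begin{corollary}
Let $q$ be the smallest of $q_1,\ldots,q_s$. Then $t(3,n)=q-1$ if $q$ is even, and $t(3,n)=q-2$ if $q$ is odd. If $q$ is prime, in particular if $n$ is squarefree, then $t(m,n)=\max(1,q+1-m)$ for all $m\geq 3$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{main3} with Result \ref{values} and the bound $M(m,q_i)\geq\max(m+1,q_i+1)$.
\end{proof}

\end{document}
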